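\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\RN}{\mathbb{R}^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sk}{\mathsf{k}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Prescribed decay rates in the SU(3) Chern-Simons model]{Prescribed decay rates for arbitrary vortex points in the SU(3) Chern-Simons model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the relativistic $SU(3)$ Chern-Simons system in $\RN$ with $v_i=-2\beta_i\ln|x|+O(1)$ at infinity. The published constructions for distinct vortex points give pairs $(\beta_1,\beta_2)$ near one point or near a line, under additional hypotheses. We prove that, for every configuration of vortex points, every pair in $(1,\infty)^2$ occurs outside a bounded set and two exponentially thin cusps. In particular, the pairs which do not occur are contained in a set of finite area. No non-degeneracy or genericity is assumed. The solutions consist of a topological core surrounded by two large circular domain walls.
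\end{abstract}
\maketitle

\section{Introduction}

The self-dual Abelian Chern-Simons-Higgs theory \cite{HKP,JW} leads to the equation
\begin{equation}\label{ab}
\Delta v+e^v(1-e^v)=4\pi\sum_{j=1}^N\delta_{p_j}\quad\text{in }\RN .
\end{equation}
A solution is topological if it tends to $0$ at infinity, and non-topological if it tends to $-\infty$. In the second case one wants to prescribe the number $\beta$ in $v=-2\beta\ln|x|+O(1)$, or equivalently the flux $4\pi(N+\beta)$. After the perturbative work \cite{CI} and the radial theory in \cite{CFL}, Choe, Kim and Lin obtained the following result.

\medskip\noindent
\textbf{Theorem A.} \cite{CKL} \emph{Let $\beta>N+2$ and $\beta\ne N\frac{k+1}{k-1}$ for $k=2,\dots,N$. Then, for all $p_1,\dots,p_N$, \eqref{ab} has a solution with $v=-2\beta\ln|x|+O(1)$ at infinity.}
\medskip

For the non-Abelian theory of Kao-Lee \cite{KL} and Dunne \cite{D} with gauge group $SU(3)$, the corresponding system is
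\begin{equation}\label{cs}
\left\{\begin{aligned}
\Delta v_1+2F_1-F_2&=4\pi\textstyle\sum_{j=1}^{N_1}\delta_{p_{1,j}},\\
\Delta v_2+2F_2-F_1&=4\pi\textstyle\sum_{j=1}^{N_2}\delta_{p_{2,j}},
\end{aligned}\right.
\qquad F_i=e^{v_i}-2e^{2v_i}+e^{v_1+v_2}.
\end{equation}
The vortex points $p_{i,j}\in\RN$ may be repeated. Yang \cite{Y} found a topological solution for every configuration. For non-topological solutions, the basic problem is the following one (see \cite{KLL}).

\medskip\noindent
\textbf{Question.} \emph{Given the vortex points, for which $\beta=(\beta_1,\beta_2)\in(1,\infty)^2$ does \eqref{cs} have a solution with}
\begin{equation}\label{bc}
v_i(x)=-2\beta_i\ln|x|+O(1)\quad\text{\emph{as }}|x|\to\infty,\quad i=1,2\,?
\end{equation}

Let $J(s,t)=s^2+st+t^2$, and let $S_N$ be the set of $\beta\in(1,\infty)^2$ such that
\begin{gather*}
-2N_1-N_2-3<\beta_2-\beta_1<N_1+2N_2+3,\\
2\beta_1+\beta_2>N_1+2N_2+6,\qquad \beta_1+2\beta_2>2N_1+N_2+6 .
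\end{gather*}

\noindent
\textbf{Theorem B.} \cite{HL,CKL2} \emph{Let all vortex points be at the origin. A radial solution of \eqref{cs}-\eqref{bc} can exist only if $J(\beta_1-1,\beta_2-1)>J(N_1+1,N_2+1)$, and one does exist if $\beta\in S_N$.}
\medskip

The set $S_N$ is a half-strip along the diagonal. A priori bounds fail on its boundary \cite{CKL2,CKL3}, and in \cite{ChL} it was expected to be the optimal range for existence. Much less is known for distinct vortex points. Ao, Lin and Wei \cite{ALW} perturbed the Toda system and, under conditions on the vortices, found solutions with $\beta$ close to $(N_2+2,N_1+2)$. Kuo, Lee and Lin proved the following.

\medskip\noindent
\textbf{Theorem C.} \cite{KLL} \emph{Let $\beta\in(1,\infty)^2$ satisfy $\beta_2-\beta_1=N_1+2N_2+3$. Suppose that \eqref{ab}, with vortex points $p_{1,j}$, has a non-degenerate solution of flux $\frac{8\pi}3(2N_1+2\beta_1+N_2+\beta_2)$. Then \eqref{cs} has a family of non-topological solutions whose decay rates converge to $\beta$.}
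\medskip

Neither construction prescribes $\beta$ exactly. Theorem C was intended as a first step towards a degree theory for the Question, and it was asked in \cite{KLL} whether $S_N$ is the optimal range for arbitrary vortex points. Our main result answers the Question up to a set of finite area.

\begin{theorem}\label{main}
For all integers $N_1,N_2\ge0$ and every $d_0>0$ there is a constant $\beta_*>1$ with the following property. For every configuration of vortex points of diameter at most $d_0$, and every $\beta$ such that
\begin{equation}\label{range}
\max\{\beta_1,\beta_2\}\ge\beta_*,\qquad \min\{\beta_1,\beta_2\}\ge1+e^{-\frac12\max\{\beta_1,\beta_2\}},
\end{equation}
the system \eqref{cs} has a solution satisfying \eqref{bc}.
\end{theorem}

\begin{corollary}\label{cor}
Fix any configuration of vortex points. The pairs $\beta\in(1,\infty)^2$ for which \eqref{cs}-\eqref{bc} has no solution are contained in a set of finite area, and those with $\min\beta_i\ge1+\e$ form a bounded set for each $\e>0$. In particular, $S_N$ is not the optimal range for any configuration.
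\end{corollary}

Some pairs must be excluded: when all vortex points coincide, the Pohozaev identity behind the necessary condition in Theorem B applies to non-radial solutions too. Our constant $\beta_*$ is not explicit, and we do not decide the Question in the remaining bounded set or in the two cusps.

The solutions have the following shape when $\beta_1\ge\beta_2$. Near the vortex points they are close to a topological solution. Across a circle of radius about $\frac23(\beta_1+2\beta_2)$, the pair $(e^{v_1},e^{v_2})$ drops from $(1,1)$ to $(\frac12,0)$. Across a circle of radius about $2\beta_1$ it drops to $(0,0)$. The two walls merge when $\beta_1-\beta_2$ is bounded. Flat walls and their first order equations come from the physics literature \cite{JLW,KaLL}, as does the description of Abelian solitons of large flux by a circular wall \cite{JLW,BG}.

The main difficulty is that the core and the two walls can slide relative to each other at an exponentially small cost. There are three steps. First, we construct vortex-free radial solutions with exactly the given $\beta$. We use Wa\.zewski's principle \cite{W} in a region defined by a componentwise gradient bound, in the spirit of Modica's estimate \cite{M}. Second, we factorize the linearized operator. This shows that only translations of the walls can give exponentially small eigenvalues, and it gives a sign and a lower bound for the eigenvalue of their relative translation. Third, we glue in the core by a Lyapunov-Schmidt reduction with the usual balancing of forces. Here we use the degree of the set of all topological solutions, so that no non-degeneracy of the core is needed.

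The radial solutions are constructed in Section \ref{s2}. Section \ref{s3} introduces the approximate solution and states the linear theory. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s4}. The linear theory is established in Section \ref{s5}, and Section \ref{s6} contains the auxiliary estimates.

\section{Radial domain walls}\label{s2}

Let $K=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ and $\one=(1,1)$, so that $K\one=\one$. Put $\langle a,a'\rangle=a\cdot K^{-1}a'$ and $|a|_*^2=\langle a,a\rangle$. Inequalities between vectors are componentwise. To $v=(v_1,v_2)$ we associate
\begin{gather*}
y=(e^{v_1},e^{v_2}),\quad Y=\diag(y),\quad b=\one-Ky,\quad F=Yb,\quad G=KF,\\
U=\tfrac12|b|_*^2=1-y_1-y_2+y_1^2-y_1y_2+y_2^2 .
\end{gather*}
The left side of \eqref{cs} is $\Delta v+G(v)$. The gradient of $U$ is $-F$, and its Hessian is $U''=YKY-\diag(F)$. We will use the splitting
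\[
G_1=f(v_1)+\Gamma(v),\qquad f=2y_1(1-2y_1),\quad \Gamma=y_2(y_1+2y_2-1).
\]
For $v\le0$ close to $0$,
\begin{equation}\label{sd}
G_1+G_2=-(1+O(|v|))(v_1+v_2),\qquad G_1-G_2=-(9+O(|v|))(v_1-v_2).
\end{equation}

We often consider sequences indexed by $n$. We suppress the index and pass to subsequences freely, and statements are meant for large $n$. The positive constants $c,C$ are independent of $n$. A quantity depending on a further parameter $M$ is called \emph{small} if it tends to $0$ when first $n\to\infty$ and then $M\to\infty$.

\subsection{Shooting from infinity}
In this section there are no vortex points, $\beta_1$ is large, and $\beta_1\ge\beta_2\ge1+e^{-\beta_1/2}$. Set
\[
\rho_1=2\beta_1,\qquad R=\rho_2=\tfrac23(\beta_1+2\beta_2),\qquad m=2K^{-1}\beta=\big(\tfrac{\rho_1+\rho_2}2,\rho_2\big).
\]
Thus $R\le\rho_1<3R$. For a radial solution $V$ of $\Delta V+G(V)=0$, let
\[
q=-V',\qquad \sigma=K^{-1}q,\qquad E=r(b-q).
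\]
A direct computation gives
\begin{equation}\label{ode}
(r\sigma)'=rF,\qquad b'=KYq,\qquad E'=b-KYE.
\end{equation}

Fix a sufficiently small absolute constant $\eta>0$, and let $\delta=\eta/1000$ and $r_+=(1+\eta)\rho_1$. Let $\mathbb D_\beta$ be the closed disc of radius $\delta R$ centered at
$\alpha^*=(0,-\frac32\rho_2\ln(\rho_1/\rho_2))$. For $\alpha\in\mathbb D_\beta$ put $V^0(r)=\alpha-2\beta\ln(r/\rho_1)$.

We have $V^0_i(r_+)\le-cR$ for $i=1,2$. If $\beta_2\le\beta_1/100$, then $\alpha_2^*\le-\beta_1\ln3$, so that $V_2^0(r_+)\le-1.05\beta_1$, while $(\beta_2-1)^{-2}\le e^{\beta_1}$. Hence in all cases $\int_{r_+}^\infty e^{V^0_i}r\ln r\,dr\le e^{-cR}$. The equation
\begin{equation}\label{volt}
V(r)=V^0(r)-\int_r^\infty s\ln(s/r)\,G(V(s))\,ds
\end{equation}
can therefore be solved by iteration. The solution depends continuously on $(\beta,\alpha)$, and for $r\ge r_+$
\begin{equation}\label{ext}
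|V-V^0|+r|(V-V^0)'|\le e^{-cR},\qquad r^2y_i\le e^{-cR},\qquad \int_{r_+}^\infty y_i\,r\ln r\,dr\le e^{-cR}.
\end{equation}
In particular $\sigma$, $E$ and $b$ are positive on $[r_+,\infty)$. Continue $V$ inward, and let $r_*\ge0$ be the infimum of all $r>0$ such that
\[
\sigma\ge0\quad\text{and}\quad E\ge0\quad\text{on }[r,\infty).
\]
We call $V$ \emph{admissible} if $r_*=0$. If $r_*>0$, we put $\Xi=(\sigma-E)(r_*)$.

\begin{lemma}\label{block}
For $r\ge r_*$, $r>0$, we have $0\le\sigma\le\one-y$ and $b>0$. An admissible $V$ is a smooth solution in $\RN$. The set of $(\beta,\alpha)$ with $r_*>0$ is open, and $\Xi$ is continuous and nonzero on it.
\end{lemma}
\begin{proof}
The entries of $K^{-1}$ are positive, so $r(\one-y-\sigma)=K^{-1}E\ge0$. Thus $y$ and $V'$ stay bounded. The solution extends past $r_*$ if $r_*>0$, and its singularity at $0$ is removable if $r_*=0$.

Let $\{i,j\}=\{1,2\}$. We have $q_i\le b_i$ and $q_j=\frac32\sigma_j-\frac12q_i\ge-\frac12b_i$. Hence $b_i'\le(2y_i+\frac12y_j)b_i$, and $b_i$ remains positive as $r$ decreases.

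By \eqref{ode}, $\sigma_i'=F_i>0$ at a zero of $\sigma_i$, and $E_i'=b_i+y_jE_j>0$ at a zero of $E_i$. So these four functions are positive on $(r_*,\infty)$, and if $r_*>0$ one of them changes sign transversally at $r_*$. This gives openness and continuity. Finally, $\sigma_i=0$ implies $q_i\le0$ and $E_i>0$. Thus $\sigma_i$ and $E_i$ do not vanish together, and $\Xi\neq0$.
\end{proof}

\subsection{The shape of admissible solutions}
Let $R_i$ be the first radius at which $y_i=\frac14$, and let $d=R_1-R_2$.

\begin{proposition}\label{shape}
Consider a sequence of admissible solutions with $\alpha\in\mathbb D_\beta$ and $R\to\infty$. Then $\alpha=\alpha^*+o(R)$. After possibly interchanging the two components, which is needed only if $\beta_1/\beta_2\to1$, the following statements hold.

\noindent{\rm(a)} $R_i=\rho_i+o(R)$, and $V_2=-\frac32R\ln(r/R)+o(R)$ between $R_2$ and $R_1$.

\noindent{\rm(b)} $V(R_2+t)$ converges in $C^1_{\rm loc}$ to a solution of $\bar V'=-\bar b$, where $\bar b=b(\bar V)>0$ and $\bar y(-\infty)=\one$. One of two cases occurs.
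\begin{itemize}
\item[(I)] $d$ converges and $\bar y(+\infty)=0$.
\item[(II)] $d\to+\infty$ and $\bar y(+\infty)=(\frac12,0)$. Moreover $y_1-\frac12$ is small on $[R_2+M,R_1-M]$, and $V_1(R_1+t)$ converges in $C^1_{\rm loc}$ to a solution of $\hat V'=-(1-2e^{\hat V})$.
\end{itemize}

\noindent{\rm(c)} $y_i\le Ce^{-c(r-R_i)}$ on $[R_i,4R]$. Also $q_2\ge c$ on $[R_2,\frac54R]$, $rq_2\ge1$ for $r\ge R_2$, and $rq_1\ge cR$ for $r\ge R_1$.

\noindent{\rm(d)} On $(0,R_2]$ we have $q>0$ and $|V|\le Ce^{-0.9(R_2-r)}$, and $G(V(0))>0$. The functions $S=V_1+V_2$ and $D=V_1-V_2$ satisfy $S\le S'\le0$. At $r=R/2$,
\[
|S|=e^{-R/2+o(R)},\qquad |D|+|D'|\le e^{-R}.
\]
\end{proposition}

\begin{proof}
Put $u=K^{-1}V$. By Lemma \ref{block}, $V<0$ and $r\sigma_i=-ru_i'$ increases from $0$ to $m_i$. Since $S=u_1+u_2$ and $\sigma\le\one-y\le-V$, we have $S\le S'\le0$.

\emph{Step 1.} Let $\varrho\in[0,r_+)$ be the least radius at which $y_1y_2\le\eta^2$. Integrating $(r^2|q|_*^2)'=2r^2(U-1)'$ gives
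\[
\tfrac14\rho_1^2+\tfrac34\rho_2^2=\tfrac12m\cdot Km=2\int_0^\infty(1-U)\,r\,dr.
\]
Now $1-U\le\min\{1,\ y_1+y_2,\ \frac14+2\min y_i\}$. So the right side is at most $\varrho^2+(\frac14+2\eta)(r_+^2-\varrho^2)+o(1)$. Hence $\varrho\ge(1-C\eta)\rho_2$, with an absolute constant $C$.

\emph{Step 2.} Let $\bar V$ be the limit of $V(\varrho+t)$. It solves $\bar V''+G(\bar V)=0$. Since $\bar\sigma'=\bar F\ge0$ and $\bar\sigma$ is bounded, $\bar F$ is integrable. For $t\le0$ we have $\bar y\ge\eta^2\one$. By uniform continuity $\bar b\to0$ as $t\to-\infty$, and so $\bar y\to\one$ and $\bar q\to0$.

The function $z=\bar b-\bar q$ solves $z'=-K\bar Yz$. Thus $|z|_*$ is nonincreasing and vanishes at $-\infty$, so $z\equiv0$. Hence $\bar V'=-\bar b$ and $\bar\sigma=\one-\bar y$. The function $\bar b$ is a nonzero nonnegative solution of $\bar b'=K\bar Y\bar b$, and is therefore positive. It follows that $\bar y$ decreases to a zero of $F$, namely to $(0,0)$, $(\frac12,0)$ or $(0,\frac12)$.

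Choose $j$ with $\bar y_j(+\infty)=0$, taking $j=2$ if possible, and let $i$ be the other index. Then $R_j=\varrho+O(1)$, and for every $\e>0$ there is $M$ such that
\begin{equation}\label{low}
r\sigma_j\ge(1-\e)\varrho\quad\text{for }r\ge\varrho+M.
\end{equation}
As $q_j=2\sigma_j-\sigma_i$ and $\sigma_i\le1$, this gives $q_j\ge0.55$ on $[\varrho+M,\frac54\varrho]$.

\emph{Step 3.} We claim that $y_j\le Ce^{-c(r-\varrho)}$ on $[\varrho,4R]$. If $j=1$, this follows from $rq_1\ge2(1-\e)\varrho-\rho_2\ge R/2$ for $r\ge\varrho+M$.

Let $j=2$. By Step 1 and \eqref{low}, $\varrho=(1+O(\eta))\rho_2$ and
\[
u_2\le-\rho_2\ln(r/\varrho)+C\eta R\quad\text{on }[\varrho,r_+].
\]
The function $u_1$ is concave in $\ln r$. It is bounded at $r=\varrho$, and by \eqref{ext} it equals $-\frac12\rho_2\ln(r_+/\varrho)+O(\eta R)$ at $r=r_+$. Therefore
\[
V_2=2u_2-u_1\le-\tfrac32\rho_2\ln(r/\varrho)+C\eta R\quad\text{on }[\varrho,r_+].
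\]
For $r\ge\frac54\varrho$ the right side is at most $-cR$, by the choice of $\eta$. Together with Step 2 and \eqref{ext}, this proves the claim.

Consequently $R^{-1}\int_{\varrho+M}^\infty F_jr\,dr$ is small, and $m_j=\varrho+o(R)$.

\emph{Step 4.} If $\bar y_i(+\infty)=0$, then $R_i=\varrho+O(1)$. Otherwise $R_i-\varrho\to\infty$, and $\frac14\le y_i\le\frac12(1+y_j)$ on $[\varrho,R_i]$. In that case, local limits of $V_i$ around points far from both ends of this interval solve $v''=-f(v)$ and are bounded and concave on $\mathbb R$. So they are equal to $-\ln2$. The limit $\hat V$ around $R_i$ solves the same equation, and the argument of Step 2 gives $\hat V'=-(1-2e^{\hat V})$.

In both cases $q_i(R_i+M)-1$ is small. In the identity $rq_i=2r\sigma_i-r\sigma_j$, the first term is increasing, and the variation of the second on $[R_i+M,\infty)$ is a small multiple of $R$. Hence $rq_i\ge(1-\e)R_i$ for $r\ge R_i+M$ when $M$ is large. Thus $y_i\le Ce^{-c(r-R_i)}$ on $[R_i,4R]$, and $2\beta_i=\lim_{r\to\infty}rq_i=R_i+o(R)$.

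If $j=1$, we have obtained $2\beta_2\ge m_1-o(R)$. This forces $\beta_1/\beta_2\to1$, so all of $\rho_1,\rho_2,R_1,R_2$ equal $R+o(R)$, and we interchange the components. Now $j=2$, and integration gives
\[
V_1=-\rho_1\ln^+(r/\rho_1)+o(R),\qquad u_2=-\rho_2\ln^+(r/\rho_2)+o(R)\quad\text{on }[0,4R].
\]
Since $V_2=\frac32u_2-\frac12V_1$, this proves (a). Evaluating at $r_+$ gives $\alpha=\alpha^*+o(R)$, with either labeling. We have also proved (b). For (c), it only remains to note that $rq_2\ge2\beta_2-2\int_r^\infty F_2s\,ds\ge1$ for $r\ge\frac54R$.

\emph{Step 5.} Since $S$ is monotone, $V$ is small on $[0,R_2-M]$. By \eqref{sd}, on this interval $\Delta S=\mu S$ and $\Delta D=\mu'D$, where $|\mu-1|+|\mu'-9|\le\e$ if $M$ is large. Compare with the Bessel functions $I_0(\sqrt{1\pm\e}\,r)$ and $I_0(\sqrt{9-\e}\,r)$. This gives the bounds in (d), and also $|D|\le Ce^{-(R_2-M-r)}|S|$. Hence $G_i(V)=\frac12(-\mu S\mp\mu'D)$ is positive on $[0,R_2-M']$ for some fixed $M'$, and $q>0$ on $(0,R_2-M']$. On $[R_2-M',R_2]$ we have $q>0$ by (b).
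\end{proof}

\subsection{Existence of admissible solutions}
\begin{proposition}\label{radial}
If $\beta_1$ is large, some $\alpha\in\mathbb D_\beta$ gives an admissible solution.
\end{proposition}
\begin{proof}
By Proposition \ref{shape}, for large $\beta_1$ no point of $\partial\mathbb D_\beta$ is admissible, whatever $\beta_2\in[1+e^{-\beta_1/2},\beta_1]$ is. So the winding number of $\Xi$ along $\partial\mathbb D_\beta$ does not depend on $\beta_2$. It is enough to show that it is odd when $\beta_2=\beta_1$.

In this case $\rho_1=R$, $\alpha^*=0$, and $\Xi$ commutes with the interchange of components. It therefore suffices to show that $\Xi$ is a positive multiple of $\one$ at one of the points $\alpha_\pm=\pm\delta R\one/\sqrt2$, and a negative multiple at the other.

At these points $V_1=V_2$, and we drop the subscripts. Define $r_1$ by $V^0(r_1)=-\frac12\ln R$, so that $r_1=Re^{\pm\delta/\sqrt2}+o(R)$. The iteration \eqref{volt} still converges on $[r_1,\infty)$, where it gives
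\[
V=V^0+o(1),\qquad r\sigma=R+O(R^{1/2}),\qquad E=r-R+O(R^{1/2}).
\]
For $\alpha_-$ we get $E(r_1)<0$. So $r_*>r_1$, $E(r_*)=0$ and $\Xi>0$.

For $\alpha_+$ we get $r_*<r_1$ and $E(r_1)\ge cR$. On $[r_*,r_1]$ the function $y$ decreases, so $E'\le1-y(r_1)E$. If $E(r_*)=0$, this would give $E(r_1)\le1/y(r_1)=O(R^{1/2})$, which is false. Hence $\sigma(r_*)=0$ and $\Xi<0$.
\end{proof}

\section{Approximate solution and linearized operator}\label{s3}

To prove Theorem \ref{main}, it suffices to consider a convergent sequence of configurations and a sequence of pairs $\beta$ satisfying \eqref{range} with $\max\beta_i\to\infty$, and to find solutions along a subsequence. We fix such sequences from now on.

By symmetry we may assume $\beta_1\ge\beta_2$. Let $V$ be given by Proposition \ref{radial}. We label the components, and the two sets of vortex points, so that Proposition \ref{shape} holds. If $N_1=N_2=0$, then $V$ is the required solution, so we assume $N_1+N_2\ge1$.

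We write $A\lesssim B$ for $A\le e^{o(R)}B$, where $o(R)$ does not depend on the functions being estimated. We put $r=|x|$, $\nu=x/|x|$ and $\sk(r)=(1+r)^{-1/2}e^{-r}$.

\subsection{Approximate solution}
Let $\chi\ge0$ be a smooth cut-off function supported in $B_1$ and equal to $1$ near $0$. Put
\[
T^0_i=2\sum_j\chi(x-p_{i,j})\ln|x-p_{i,j}|,\qquad g_i=4\pi\sum_j\delta_{p_{i,j}}-\Delta T_i^0\in C_c^\infty .
\]
Let $X_0$ be the Banach space of $w\in C^1(\RN,\RN)$ for which $e^{0.9|x|}(|w|+|\nabla w|)$ tends to $0$ at infinity, normed by the supremum of this quantity. Then $T^0+w$ solves \eqref{cs} if and only if $w$ is a fixed point of
\[
w\mapsto(K^2-\Delta)^{-1}\big[G(T^0+w)+K^2w-g\big].
\]
We denote this map by $\cK_n$ for the $n$-th configuration, and by $\cK$ for the limit configuration. The next result is proved in Section \ref{s6}.

\begin{proposition}\label{core}
The map $\cK$ is compact on $X_0$. There is $\Theta>0$ such that all its fixed points satisfy $\|w\|_{X_0}<\Theta$, and $\deg({\rm Id}-\cK,B_\Theta,0)=1$. There are $c_0,C_0,r_0>0$ such that every fixed point satisfies
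\[
c_0\sk(|x|)\le-(w_1+w_2)(x)\le C_0\sk(|x|)\quad\text{for }|x|\ge r_0 .
\]
\end{proposition}

Our approximate solution is $T+V$, where $T(x)=(T^0+w)(x-\xi)$. Both $w\in X_0$ and $\xi\in\RN$ are unknowns. The final solution will be translated back by $\xi$.

\subsection{Linearized operator}
Let $\mathbb L=\Delta+G'(V)$. Define $\omega(r)=e^{-0.9\min\{r-R_2,\,R_1-r\}}$ for $R_2\le r\le R_1$, and $\omega=1$ elsewhere. By Lemma \ref{weight} below,
\begin{equation}\label{wV}
y_2+|V_1+\ln2|+|V_1'|\lesssim\omega\quad\text{on }[R_2,R_1].
\end{equation}
Let $\mathsf X\subset C^1$ and $\mathsf Y\subset L^\infty$ be the spaces with norms
\begin{align*}
\|\phi\|_{\mathsf X}&=\|\phi\|_\infty+\|\nabla\phi\|_\infty+\|\nabla\phi\|_{L^2}+\big\|(|\phi_1|+|\nabla\phi_1|)/\omega\big\|_\infty,\\
\|h\|_{\mathsf Y}&=\|h\|_\infty+\|h_1/\omega\|_\infty+\int_{4R}^\infty\sup_{|x|=r}|h|\ r\ln r\,dr .
\end{align*}
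Functions in $\mathsf X$ are bounded, so adding them does not change the decay rates.

Fix $0\le\zeta\in C_c^\infty(-1,1)$ with $\int\zeta=1$, and put $\zeta_i=\zeta(r-R_i)/r$. Let $\mathbf e_1,\mathbf e_2$ be the standard basis. For a radial function $\psi$, a function $\phi$, and $\gamma=(\gamma_1,\gamma_2)\in\RN\times\RN$, set
\begin{gather*}
\ell_i(\psi)=\int_0^\infty\zeta_i\psi_i\,r\,dr,\qquad \Lambda_i(\phi)=\frac1\pi\int_{\RN}\zeta_i\phi_i\,\nu\,dx,\\
\mathcal Z(\gamma)=\sum_{i=1}^2(\gamma_i\cdot\nu)\,\zeta_i\,K\mathbf e_i .
\end{gather*}
By Proposition \ref{shape}(b), $c\le\ell_i(q)\le C$.

\begin{theorem}\label{linear}
For every $h\in\mathsf Y$ and $a\in\RN$ there is a unique $(\phi,\gamma)$ with $\phi\in\mathsf X$ and
\begin{equation}\label{lin}
\mathbb L\phi=h+\mathcal Z(\gamma),\qquad\Lambda_1(\phi)=a,\qquad\Lambda_2(\phi)=0 .
\end{equation}
It satisfies $\|\phi\|_{\mathsf X}+|\gamma|\lesssim\|h\|_{\mathsf Y}+|a|$. If $h=0$, then $\gamma_1=\lambda a$, where the number $\lambda$ satisfies
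\begin{equation}\label{lambda}
\lambda\ge c\,y_2(R_1).
\end{equation}
\end{theorem}

The proof is given in Section \ref{s5}. We denote by $\phi^a$ the solution for $h=0$. The parameter $a$ measures the displacement of the outer wall relative to the inner one.

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}: existence of solutions}\label{s4}

Let $a_0=e^{-0.7R}$, let $L$ be the large constant chosen in Lemma \ref{force2}, and put
\[
\Omega=\{(w,a,\xi):\ \|w\|_{X_0}<\Theta,\ |a|<a_0,\ |\xi|<L\}.
\]
We look for $v=T+W$ with $W=V+\phi$. Let $I(T,W)=G(T+W)-G(T)-G(W)$. Since $G(0)=0$, for $T$ and $W$ bounded above we have
\begin{equation}\label{I}
|I|\le C\min\{1,|T|\}\min\{1,|W|\},\qquad|\partial_WI|\le C|T|.
\end{equation}
Denote by $\chi_R$ the indicator function of $B_{R/4}$. We will solve
\begin{align}
\Delta W+G(W)&=-(1-\chi_R)I(T,W)+\mathcal Z(\gamma),\quad\Lambda_1(\phi)=a,\quad\Lambda_2(\phi)=0,\label{wall}\\
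\Delta T_i+G_i(T)&=-\chi_RI_i(T,W)+4\pi\textstyle\sum_j\delta_{p_{i,j}+\xi},\qquad i=1,2.\label{inner}
\end{align}
If in addition $\gamma=0$, then $v(\cdot+\xi)$ solves \eqref{cs}-\eqref{bc}.

\subsection{Contraction mapping theorem}
\begin{proposition}\label{contr}
For $(w,a,\xi)\in\overline\Omega$, \eqref{wall} has a unique solution with $\|\phi\|_{\mathsf X}\le e^{-0.65R}$. The pair $(\phi,\gamma)$ depends continuously on $(w,a,\xi)$, and
\begin{equation}\label{est}
\|\phi\|_{\mathsf X}\lesssim a_0,\qquad\|\phi-\phi^a\|_{\mathsf X}+|\gamma_1-\lambda a|\lesssim e^{-0.9R}.
\end{equation}
\end{proposition}
\begin{proof}
Equation \eqref{wall} is \eqref{lin} with
\[
h=h(\phi)=-N(\phi)-(1-\chi_R)I(T,V+\phi),\qquad N(\phi)=G(V+\phi)-G(V)-G'(V)\phi .
\]
We have $|N|\le C(y_1+y_2)|\phi|^2$ and $|N_1|\le C(\phi_1^2+y_2|\phi|^2)$, with the corresponding bounds for differences. For $r\ge R/4$ we have $|T|\le Ce^{-0.9r}$, and on $[R_2,R_1]$ we have $e^{-0.9r}\le e^{-0.9R_2}\omega$. By \eqref{ext}, \eqref{wV}, \eqref{I} and Proposition \ref{shape}(d), it follows that $\|h(0)\|_{\mathsf Y}\lesssim e^{-0.9R}$ and
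\[
\|h(\phi)-h(\tilde\phi)\|_{\mathsf Y}\lesssim\big(\|\phi\|_{\mathsf X}+\|\tilde\phi\|_{\mathsf X}+e^{-0.225R}\big)\|\phi-\tilde\phi\|_{\mathsf X}
\]
in the unit ball of $\mathsf X$. By Theorem \ref{linear} we obtain a contraction of the ball of radius $e^{-0.65R}$. Its fixed point satisfies $\|\phi\|_{\mathsf X}\lesssim a_0$, and hence $\|h(\phi)\|_{\mathsf Y}\lesssim e^{-0.9R}$. This gives \eqref{est}. Continuity follows because translations act continuously on $X_0$.
\end{proof}

\subsection{The reduced problem}
The number $\lambda$ can be much smaller than $e^{-R}$, so \eqref{est} does not determine the direction of $\gamma_1$. We compute $\gamma_1$ from the force acting on the outer wall.

\begin{lemma}\label{force1}
If $(w,a,\xi)\in\overline\Omega$ and $|a|=a_0$, then $\gamma_1\cdot a>0$.
\end{lemma}
\begin{proof}
If $d\le R/10$, then $\lambda\gtrsim e^{-0.15R}$ by \eqref{lambda} and Proposition \ref{shape}(a), and \eqref{est} suffices.

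Let $d>R/10$. Put $r_m=(R_1+R_2)/2$ and $\lambda'=e^{-0.9d}+y_2(R_1)$. Since $\frac32\ln(1+t)-0.9t\le0.167$ for $t\ge0$, we have
\begin{equation}\label{ratio}
\lambda'\lesssim e^{0.17R}\lambda .
\end{equation}
For $\phi\in\mathsf X$ and $W=V+\phi$, define
\begin{align*}
\mathcal F(\phi)={}&\int_{r=r_m}\Big[\tfrac12\big(|\nabla W_1|^2+(1-2e^{W_1})^2\big)\nu-\partial_rW_1\nabla W_1\Big]ds\\
&+\int_{r>r_m}\Gamma(W)\nabla W_1\,dx .
\end{align*}

We claim that the first and second derivatives of $\mathcal F$ are $\lesssim\lambda'$ on the unit ball of $\mathsf X$. For the boundary integral this follows from \eqref{wV} and $\omega(r_m)^2=e^{-0.9d}$.

In the second integral, $\Gamma$ and its derivatives are $O(y_2)$. On $[r_m,R_1]$, the function $\ln(y_2\omega)$ is convex up to an error $o(R)$, by Proposition \ref{shape}(a). So $y_2\omega$ is controlled by its values at the endpoints, and $y_2\omega\lesssim\lambda'$. For $r\ge R_1$ the function $y_2$ decreases, and $y_2\le2y_2(4R)(4R/r)^2$ for $r\ge4R$ by \eqref{ext}. Using $|V'|\le CR/r$ and the $L^2$ bound on $\nabla\phi$, we see that this region contributes $\lesssim y_2(R_1)$. This proves the claim.

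If $\Delta\phi\in\mathsf Y$, integration by parts gives
\begin{equation}\label{F}
\mathcal F(\phi)=\int_{r>r_m}\big(\Delta W_1+G_1(W)\big)\nabla W_1\,dx .
\end{equation}
The boundary term at infinity vanishes along a sequence of circles, since $\nabla\phi\in L^2$. In particular $\mathcal F(0)=0$, and
\[
\mathcal F'(0)\phi^a=\int_{r>r_m}(\mathbb L\phi^a)_1\nabla V_1\,dx=-2\pi\ell_1(q)\lambda a .
\]
For the solution of Proposition \ref{contr}, the claim and \eqref{est} now yield
\[
|\mathcal F(\phi)+2\pi\ell_1(q)\lambda a|\lesssim\lambda'e^{-0.9R}.
\]

On the other hand, insert \eqref{wall} in \eqref{F}. The term $\mathcal Z(\gamma)$ contributes $-2\pi\ell_1(q)\gamma_1+o(|\gamma_1|)$. The term $I$ contributes $\lesssim e^{-0.9R_1}\lesssim\lambda'e^{-0.9R}$, by \eqref{wV} and \eqref{I}. By \eqref{ratio},
\[
\lambda'e^{-0.9R}\lesssim\lambda e^{-0.73R}=\lambda a_0e^{-0.03R}.
\]
Hence $\gamma_1=\lambda a+o(\lambda a_0)$.
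\end{proof}

Equation \eqref{inner} can be written as $w=\cK w+\mathcal P(w,a,\xi)$, where
\[
\mathcal P=\cK_nw-\cK w+(K^2-\Delta)^{-1}\big[(\chi_RI(T,W))(\cdot+\xi)\big].
\]
On $B_{R/4}$ we have $|W|\le e^{-0.6R}$, and thus $|I|\le Ce^{-0.9r-0.6R}$. Since the configurations converge, it follows that
\begin{equation}\label{P}
\mathcal P=(K^2-\Delta)^{-1}\tilde h,\qquad\sup e^{1.5|x|}|\tilde h|\to0\quad\text{uniformly on }\overline\Omega .
\end{equation}
The function $\tilde h(\cdot-\xi)$ is supported in $\overline B_{R/4}$, and it depends continuously on $(w,a,\xi)$ in $L^4$. Thus $\mathcal P$ is a compact map (see \eqref{res}).

The force across the circle $r=R/2$ is the vector
\[
\mathcal S(v)=\int_{r=R/2}\Big[\langle\partial_rv,\nabla v\rangle-\big(\tfrac12|\nabla v|_*^2+U(v)\big)\nu\Big]ds .
\]
The integrand is the normal component of a tensor whose divergence is $\langle\Delta v+G(v),\nabla v\rangle$.

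\begin{lemma}\label{force2}
There is $L$, depending only on $c_0$ and $C_0$, with the following property. Suppose that $(w,a,\xi)\in\overline\Omega$ and $w=\cK w+s\mathcal P$ for some $s\in[0,1]$. Then $\|w\|_{X_0}<\Theta$. If moreover $|\xi|=L$, then $\mathcal S(T+W)\cdot\xi<0$.
\end{lemma}
\begin{proof}
Consider any sequence of such points. By compactness and \eqref{P}, $w$ converges along a subsequence to a fixed point $w_\infty$ of $\cK$. So $\|w\|_{X_0}<\Theta$. Since $G(w)+K^2w=O(|w|^2)$, subtracting the two equations and using \eqref{res} gives $|w-w_\infty|\le o(1)\sk$.

Write $T_s=T_1+T_2$, and define
\[
\tau(r)=-\int_0^{2\pi}T_s(r\nu)\,\nu\cdot\xi\,d\theta,\qquad
\tau_1=\tau'+\frac\tau r=-\int_0^{2\pi}\nabla T_s(r\nu)\cdot\xi\,d\theta .
\]
We have $\sk(|r\nu-\xi|)=(1+o(1))\sk(r)e^{\nu\cdot\xi}$ as $r\to\infty$. By Proposition \ref{core}, for $r\ge R/2$,
\[
\frac{\tau(r)}{\sk(r)}\ge\frac{c_0}2\int_{\nu\cdot\xi>0}e^{\nu\cdot\xi}\,\nu\cdot\xi\,d\theta-2C_0\int_{\nu\cdot\xi<0}e^{\nu\cdot\xi}|\nu\cdot\xi|\,d\theta .
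\]
We fix $L$ so that the right side is at least $1$ when $|\xi|=L$.

For $r>R/4$ we have $\Delta T+G(T)=0$, so that $\Delta T_s=T_s+O(e^{-1.8r})$. Hence $\tau_1'=\tau+O(e^{-1.8r})>0$ for $r\ge R/2$. As $\tau_1$ tends to $0$, it is negative there.

The divergence theorem gives $\mathcal S(T)=0$, and $\mathcal S(V)=0$ by symmetry. On $r=R/2$, the values and gradients of $T$ and $V$ are $\lesssim e^{-0.45R}$, and those of $\phi$ are at most $e^{-0.65R}$. Up to an error $O(e^{-1.05R})$, therefore, only the cross term between $T$ and $V$ in the quadratic part of $\mathcal S$ remains. For $z\in\RN$,
\begin{align*}
|z|_*^2&=\tfrac12(z_1+z_2)^2+\tfrac16(z_1-z_2)^2,\\
U(z)&=\tfrac14(z_1+z_2)^2+\tfrac34(z_1-z_2)^2+O(|z|^3).
\end{align*}
By Proposition \ref{shape}(d), the terms containing $D$ are absorbed in the error. We obtain
\begin{align*}
\mathcal S(T+W)\cdot\xi&=\tfrac12\int_{r=R/2}\big(S'\,\nabla T_s-S\,T_s\,\nu\big)\cdot\xi\,ds+O(e^{-1.05R})\\
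&=\tfrac R4\big(S\tau-S'\tau_1\big)\big|_{r=R/2}+O(e^{-1.05R}).
\end{align*}
Here $S'\tau_1\ge0$ and $S\tau\le-e^{-R-o(R)}$. The lemma follows.
\end{proof}

\subsection{Completion of the proofs}
For $s\in[0,1]$ consider the map
\[
(w,a,\xi)\mapsto\big(w-\cK w-s\mathcal P,\ \ (1-s)a+s\gamma_1,\ \ (1-s)\xi-s\,\mathcal S(T+W)\big)
\]
on $\overline\Omega$. It is a compact perturbation of the identity. By Lemmas \ref{force1} and \ref{force2}, it has no zero on $\partial\Omega$. At $s=0$ its degree is $1$, by Proposition \ref{core}. So it has a zero at $s=1$.

At this zero, \eqref{wall} and \eqref{inner} hold, $\gamma_1=0$, and $v=T+W$ satisfies $\mathcal S(v)=0$. The divergence theorem in $\{r>R/2\}$, applied as in \eqref{F}, gives
\[
0=\int_{\RN}(\gamma_2\cdot\nu)\,\zeta_2\,\nabla v_2\,dx=-\pi\ell_2(q)\gamma_2+o(|\gamma_2|).
\]
Thus $\gamma_2=0$, and $v(\cdot+\xi)$ solves \eqref{cs}. Since $v-V$ is bounded near infinity, \eqref{bc} holds. This proves Theorem \ref{main}.

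The pairs in $(1,\infty)^2$ that violate \eqref{range} have area at most $\beta_*^2+2\int_{\beta_*}^\infty e^{-t/2}dt$, and those with $\min\beta_i\ge1+\e$ form a bounded set. The complement of $S_N$ has infinite area. This proves Corollary \ref{cor}.\hfill$\square$

\section{Invertibility of the linearized operator}\label{s5}

Let $\cH$ be the Hilbert space of functions with finite norm $\|\phi\|^2=\int_{\RN}|\nabla\phi|^2+\int_{B_{4R}}|\phi|^2$. Smooth compactly supported functions are dense in $\cH$, and
\begin{equation}\label{log}
\int_0^{2\pi}|\phi(r\nu)|^2d\theta\le C\ln r\,\|\phi\|^2\quad\text{for }r\ge4R .
\end{equation}
By \eqref{ext}, the quadratic form $Q(\phi)=\int_{\RN}|\nabla\phi|_*^2+\phi\cdot U''(V)\phi$ of $-K^{-1}\mathbb L$ is bounded on $\cH$. On the Fourier mode of order $k$ it is a positive multiple of
\[
Q_k(\psi)=\int_0^\infty\Big(|\psi'|_*^2+\frac{k^2}{r^2}|\psi|_*^2+\psi\cdot U''(V)\psi\Big)r\,dr .
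\]
Put $B_k\psi=\psi'+\frac kr\psi-KY\psi$, and
\[
\cA(\psi)=\int_0^\infty\sum_iy_i\psi_i^2\,dr,\qquad\cE(\psi)=\int_0^\infty\sum_iy_iE_i\psi_i^2\,dr .
\]
Expanding the square and integrating by parts with $y_i'=-y_iq_i$, we obtain the factorization
\begin{equation}\label{fact}
Q_k(\psi)=\int_0^\infty r|B_k\psi|_*^2\,dr+(2k-1)\cA(\psi)-\cE(\psi).
\end{equation}

We need some information on $E$. By \eqref{ode},
\[
(|E|_*)'\le|b|_*-c\min\{y_1,y_2\}|E|_*,\qquad E_1'=b_1+y_2E_2-2y_1E_1 .
\]
Also $E(0)=0$. Apply Proposition \ref{shape} first to the inequality and then to the equation. This shows that
\begin{equation}\label{E}
\begin{gathered}
0\le E_i\le C(1+(r-R_i)^+),\qquad E\text{ is small on }[0,R_2-M],\\
E_1\text{ is small on }[R_2+M,R_1-M]\text{ in case (II)}.
\end{gathered}
\end{equation}
We may assume that $E(R_2+t)$ converges, and in case (II) that $E_1(R_1+t)$ converges. The limits are strictly positive, because by \eqref{ode} they would change sign at a zero.

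By a \emph{flat wall} we mean the profile $\bar V$ or, in case (II), the scalar profile $\hat V$. For $\hat V$ we keep only first components and set $y_2=0$. On a flat wall, let $\bar\cA$ and $\bar\cE$ be the analogues of $\cA$ and $\cE$, integrated over $\mathbb R$. A \emph{wall mode} is a solution of $\varphi'=KY\varphi$ with $\bar\cA(\varphi)<\infty$. For example, $b$ is a wall mode.

\begin{lemma}\label{flat}
There is $\kappa<3$ such that $\bar\cE(\varphi)\le\kappa\bar\cA(\varphi)$ for all wall modes. In case {\rm(II)}, all wall modes are multiples of $b$. In case {\rm(I)}, a wall mode vanishes identically if each of its two components has a zero.
\end{lemma}
\begin{proof}
On a flat wall $y_i'=-y_ib_i$. Hence every wall mode satisfies
\[
(|\varphi|_*^2)'=2\varphi\cdot Y\varphi,\qquad (YE\cdot\varphi)'=\sum_iy_i(1-E_i)b_i\varphi_i .
\]

Consider case (II). The modes of $\hat V$ are clearly multiples of $b_1$. For $\bar V$, a second solution of the linear system is $e^tKy$. Its first component grows like $e^t$ while $y_1\to\frac12$, so it is not a wall mode. Integrating the second identity gives $\bar\cE(b)=\bar\cA(b)$ for both walls.

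In case (I), every solution tends to $0$ at $-\infty$, and it is determined by its limit at $+\infty$, which is arbitrary. For the associated bilinear forms, the two identities give
\[
\bar\cA(\varphi,\tilde\varphi)=\tfrac12\langle\varphi(+\infty),\tilde\varphi(+\infty)\rangle,\qquad\bar\cE(b,\varphi)=\bar\cA(b,\varphi).
\]
We have $b(+\infty)=\one$. Let $\varphi^*$ be the mode with $\varphi^*(+\infty)=(1,-1)$. Then $b$ and $\varphi^*$ are orthogonal for both forms, $\bar\cE(b)=\bar\cA(b)=1$, and $\bar\cA(\varphi^*)=\frac13$.

The system $\varphi'=KY\varphi$ is cooperative and irreducible for decreasing $t$. The solutions $b\pm\varphi^*$ have nonnegative limits at $+\infty$, so they are positive. Thus $|\varphi_i^*|<b_i$. Since $E>0$,
\[
\bar\cE(\varphi^*)<\bar\cE(b)=1=3\bar\cA(\varphi^*).
\]

Finally, suppose that $\varphi_1(t_0)=0$ and $\varphi_2(t_0)>0$. Then $\varphi_2>0$ for $t\le t_0$. The pair $(-\varphi_1,\varphi_2)$ solves a system which is cooperative for increasing $t$, so $\varphi_2>0$ for $t\ge t_0$ as well. This proves the last assertion.
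\end{proof}

\begin{lemma}\label{coer}
We have $Q_k(\psi)\ge c\cA(\psi)$ for all $\psi$ if $k\ge2$. For $k=0,1$ the same holds whenever $\ell_1(\psi)=\ell_2(\psi)=0$.
\end{lemma}
\begin{proof}
As $Q_k\ge Q_2$ for $k\ge2$, we may assume $k\le2$. Suppose that $\cA(\psi)=1$ and $Q_k(\psi)\le o(1)$ along a subsequence. Put $\mathcal D=\int r|B_k\psi|_*^2dr$.

\emph{Step 1.} There is $r_i\in[R_i-1,R_i]$ with $|\psi_i(r_i)|\le C$. Integrating $(r^k\psi)'=r^k(KY\psi+B_k\psi)$ and using the Cauchy-Schwarz inequality, we get
\[
\psi_i(r)^2\le C\big(\min\{1+r-R_i,R\}+\mathcal D\ln(r/r_i)\big)\quad\text{for }r\ge R_i .
\]
By Proposition \ref{shape}(c), \eqref{ext} and \eqref{E},
\begin{equation}\label{tail}
\int_{R_i+M}^\infty y_i(1+E_i)\psi_i^2\,dr\le\big(Ce^{-cM}+o(1)\big)(1+\mathcal D/R).
\end{equation}
Since $E_i$ is bounded on $[0,R_i]$, we have $\cE(\psi)\le C(1+\mathcal D/R)$. Then \eqref{fact} shows that $\mathcal D\le C$, and so $\int_{R/4}^\infty|B_k\psi|^2dr\le C/R$.

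It follows that $\psi(R_2+t)$ converges locally uniformly to a wall mode. In case (II), so does $\psi_1(R_1+t)$. Summing over the walls, we have $\sum\bar\cA(\varphi)\le1$ by Fatou's lemma. By \eqref{E} and \eqref{tail}, $\cE(\psi)\to\sum\bar\cE(\varphi)$.

\emph{Step 2.} If $k=2$, then \eqref{fact} and Lemma \ref{flat} give $Q_2(\psi)\ge3-\kappa-o(1)$, a contradiction. If $k\le1$, the conditions $\ell_i(\psi)=0$ and Lemma \ref{flat} force the limiting modes to vanish. So $\cE(\psi)\to0$. For $k=1$ we get $Q_1(\psi)\ge1-o(1)$, again a contradiction.

\emph{Step 3.} Let $k=0$. On $[R/4,R_2]$ and on $[R_2,R_1]$ respectively,
\[
(|\psi|_*^2)'\ge c|\psi|^2-C|B_0\psi|^2,\qquad(\psi_1^2)'\ge c\psi_1^2-C\big(y_2^2\psi_2^2+|B_0\psi|^2\big).
\]
Integrating these inequalities and using \eqref{tail}, we find $\int_{R/4}^\infty\psi\cdot Y\psi\,dr\to0$. Hence there is $\bar r\in[R/4,R/2]$ with $\bar r|\psi(\bar r)|^2\to0$, and $\int_0^{\bar r}\psi\cdot Y\psi\,dr\to1$.

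Now perform the integration by parts leading to \eqref{fact} only on $[\bar r,\infty)$. The boundary term is $-\bar r\,\psi\cdot Y\psi(\bar r)=o(1)$. On $[0,\bar r]$ the matrix $U''(V)$ is close to $K$. Therefore
\[
Q_0(\psi)\ge c\int_0^{\bar r}(|\psi'|^2+|\psi|^2)r\,dr-o(1)\ge c\int_0^{\bar r}|\psi|^2dr-o(1)\ge c-o(1).
\]
This contradiction completes the proof.
\end{proof}

Differentiating the equation for $V$ shows that $Q_1(q,\cdot)=0$. This corresponds to a common translation of the two walls. The next lemma deals with their relative translation.

\begin{lemma}\label{neg}
$\min\{Q_1(\psi):\ \ell_1(\psi)=1,\ \ell_2(\psi)=0\}\le-c\,y_2(R_1)$.
\end{lemma}
\begin{proof}
It suffices to find $\psi$ with $|\ell_i(\psi)|\le C$ and $Q_1(\psi)\le-c\,y_2(R_1)$. Indeed, subtracting a multiple of $q$ makes $\ell_2(\psi)=0$ without changing $Q_1(\psi)$. Then $\ell_1(\psi)$ is bounded, and it is nonzero by Lemma \ref{coer}, so we can divide by it. Recall from Proposition \ref{shape} that $q_2>0$ on $(0,\infty)$.

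\emph{Case 1: $q_1>0$ on $(0,\infty)$.} Let $H=\diag(F_i/q_i)$, so that $q'+q/r=KHq$. Let $\psi$ solve
\[
\psi'+\psi/r=KH\psi,\qquad\psi(R_1)=(q_1(R_1),0).
\]
This system is cooperative for decreasing $r$, so $0\le\psi\le q$ on $(0,R_1]$. Near $0$ we have $H=O(1/r)$, because $G(V(0))>0$. By Proposition \ref{shape}(c) and \eqref{ext}, $H$ is bounded on $[R_1,\infty)$ and $\int_{R_1}^\infty|H|\,dr\le C$. So $|\psi|\le CR/r$ there. Thus $\psi$ has finite energy and $|\ell_i(\psi)|\le C$.

Integration by parts gives
\[
Q_1(\psi)=-\int_0^\infty\psi\cdot\mathcal R\psi\;r\,dr,\qquad\mathcal R=HKH+H'-H/r-U''(V).
\]
Differentiating $Hq=F$ shows that $\mathcal Rq=0$. The matrix $\mathcal R$ is symmetric, with off-diagonal entry $-y_1y_2(b_1b_2-q_1q_2)/(q_1q_2)$. These two facts determine $\mathcal R$, and we obtain
\[
Q_1(\psi)=-\int_0^\infty y_1y_2\,(b_1b_2-q_1q_2)\,z^2\,r\,dr,\qquad z=\frac{\psi_1}{q_1}-\frac{\psi_2}{q_2}.
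\]
Since $0<q\le b$, we have $r(b_1b_2-q_1q_2)\ge E_1b_2\ge0$. On $[R_1,R_1+1]$ we have $y_1E_1b_2\ge c$ and $y_2\ge c\,y_2(R_1)$. Finally $z'=(F_2/q_1+F_1/q_2)z$ and $z(R_1)=1$, so $z\ge1$ for $r\ge R_1$. The required bound follows.

\emph{Case 2: $q_1$ has a zero.} Let $\bar r$ be the largest one. By Proposition \ref{shape}, we are in case (II), $\bar r<R_1$, and $\bar r-R_2\to\infty$. The vector $\mathbf g=(1,-\frac12)$ satisfies $\langle\mathbf g,\mathbf e_2\rangle=0$, and $q=q_1\mathbf g+\frac32\sigma_2\mathbf e_2$. Let $\psi=q_1\mathbf g$ for $r>\bar r$, and $\psi=0$ otherwise. From $Q_1(q,\psi)=0$ we get
\begin{align*}
Q_1(\psi)&=-\tfrac32\int_{\bar r}^\infty q_1\sigma_2\;\mathbf g\cdot U''(V)\mathbf e_2\;r\,dr\\
&=-\tfrac34\int_{\bar r}^\infty q_1\sigma_2\,y_2(1-y_1-4y_2)\,r\,dr .
\end{align*}
For $r>\bar r$ we have $q_1>0$, $y_2=o(1)$ and $y_1\le\frac12+o(1)$. So the integrand is positive. On $[R_1,R_1+1]$ it is at least $c\,y_2(R_1)$.
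\end{proof}

\noindent\textbf{Proof of Theorem \ref{linear}.}
Write $\cA(\phi)=\int_{\RN}\phi\cdot Y\phi\,|x|^{-1}dx$. We have $|\phi\cdot U''\phi|\le C\phi\cdot Y\phi$. Together with \eqref{ext}, \eqref{log} and the Poincar\'e inequality on $B_{4R}$, this gives
\begin{equation}\label{gar}
\|\phi\|^2\le CR^3\big(|Q(\phi)|+\cA(\phi)\big).
\end{equation}
Let $\cH_0=\ker\Lambda_1\cap\ker\Lambda_2$. Let $\cH^+\subset\cH_0$ consist of the functions whose radial part is annihilated by $\ell_1$ and $\ell_2$. Let $\cH^-\subset\cH_0$ be the two-dimensional space of radial solutions of $B_0\psi=0$.

By Lemma \ref{coer}, $Q\ge c\cA$ on $\cH^+$. By \eqref{fact}, $Q\le-\cA$ on $\cH^-$. Since $\cH^+$ has codimension at most two, $\cH_0=\cH^+\oplus\cH^-$. By \eqref{gar},
\[
Q(\phi^++\phi^-,\phi^+-\phi^-)=Q(\phi^+)-Q(\phi^-)\ge cR^{-3}\big(\|\phi^+\|^2+\|\phi^-\|^2\big).
\]
So the symmetric form $Q$ is invertible on $\cH_0$, and its inverse has norm $O(R^3)$.

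By \eqref{log}, $h$ defines a functional on $\cH$ of norm $\lesssim\|h\|_{\mathsf Y}$. Hence \eqref{lin} has a unique solution with $\phi\in\cH$. Testing the equation with smooth functions supported near the walls bounds $\gamma$, and we obtain
\[
\|\phi\|+|\gamma|\lesssim A:=\|h\|_{\mathsf Y}+|a| .
\]
Interior estimates give $\|\phi\|_{C^1(B_{5R})}\lesssim A$.

The Dirichlet Green function $\mathsf G\ge0$ of $\{r>4R\}$ satisfies $\int_0^{2\pi}\mathsf G(x,r\nu)\,d\theta\le\ln(r/4R)$. By \eqref{ext}, we can therefore solve $\mathbb L\tilde\phi=h$ in $\{r>4R\}$, with the boundary values of $\phi$, by iteration. The solution has finite Dirichlet integral, and $\|\tilde\phi\|_\infty\lesssim A$. By \eqref{ext} and \eqref{log}, a solution with finite Dirichlet integral is unique, so $\tilde\phi=\phi$. Thus $\|\phi\|_\infty+\|\nabla\phi\|_\infty\lesssim A$.

In case (II), on $\{R_2+M<r<R_1-M\}$ we have
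\[
\Delta\phi_1+f'(V_1)\phi_1=h_1+O(y_2|\phi|),
\]
and $f'(V_1)+1$ is small. Lemma \ref{weight} gives $|\phi_1|+|\nabla\phi_1|\lesssim A\omega$. In case (I) this bound is trivial. Hence $\|\phi\|_{\mathsf X}\lesssim A$.

Finally, let $Z$ be the minimizer in Lemma \ref{neg}, which exists by Lemma \ref{coer} and \eqref{gar}. Then $\phi^a=(a\cdot\nu)Z(r)$. Testing \eqref{lin} with $(a'\cdot\nu)Z$ for $a'\in\RN$ gives $\gamma_1=-Q_1(Z)\,a$. Now \eqref{lambda} follows from Lemma \ref{neg}.\hfill$\square$

\section{Basic estimates}\label{s6}

\begin{lemma}\label{weight}
Fix $M\ge1$. Suppose that $|\varphi|+|\nabla\varphi|\le A$ on $\{R_2\le r\le R_1\}$, and that $|\Delta\varphi-\mu\varphi|\le A\omega$ on $\{R_2+M<r<R_1-M\}$, where $0.9\le\mu(x)\le2$. Then $|\varphi|+|\nabla\varphi|\le CA\omega$ on $\{R_2\le r\le R_1\}$. Moreover, \eqref{wV} holds.
\end{lemma}
\begin{proof}
The function $\bar\omega=e^{-0.9(r-R_2)}+e^{-0.9(R_1-r)}$ is comparable to $\omega$ on $[R_2,R_1]$, and $\Delta\bar\omega\le0.85\,\bar\omega$ there. The first assertion follows from the maximum principle and interior estimates.

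We have $d/2\le R+o(R)$, and $\frac32\ln(1+t)\ge0.9t$ on $[0,1]$. So Proposition \ref{shape}(a) gives $y_2\lesssim\omega$ on the first half of $[R_2,R_1]$. On the second half $y_2$ decreases and $\omega$ increases, so the bound persists. Now apply the first assertion to $\varphi=V_1+\ln2$, which satisfies $\Delta\varphi+f(V_1)=O(y_2)$.
\end{proof}

The eigenvalues of $K^2$ are $1$ and $9$. The standard bounds on the Bessel kernel therefore give
\begin{equation}\label{res}
|w|+|\nabla w|\le C\,\sk\,\sup e^{1.5|x|}|h|\quad\text{for }w=(K^2-\Delta)^{-1}h .
\end{equation}
By local regularity, the set $\{|h|\le e^{-1.5|x|}\}$ is mapped to a relatively compact subset of $X_0$.

\medskip
\noindent\textbf{Proof of Proposition \ref{core}.}
Here $T^0$ and $g$ belong to the limit configuration. For $t\in[0,1]$ put
\[
\cK^t(w)=(K^2-\Delta)^{-1}\big[G(tT^0+w)+K^2w-tg\big].
\]
Since $G'(0)=-K^2$, the bracket is $O(e^{-1.8|x|})$. Also $e^{tT^0}$ is continuous in $t$ with values in $L^4_{\rm loc}$. So $\cK^t$ is a compact homotopy. Let $w$ be a fixed point of $\cK^t$, and let $T=tT^0+w$. It solves \eqref{cs} with the Dirac masses multiplied by $t$.

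\emph{Step 1.} We have $T\le0$ (compare \cite{NT}). Otherwise $\max\{T_1,T_2\}$ has a positive maximum, attained, say, by $T_1$. There $y_1>1$ and $y_2\le y_1$. As $G_1$ is increasing in $y_2$ when $y_1>1$, we get $G_1\le y_1-y_1^2<0$. This contradicts $\Delta T_1\le0$.

\emph{Step 2.} We have $\int G_i=4\pi tN_i$ and
\[
\nabla T_i(x)=2t\sum_j\frac{x-p_{i,j}}{|x-p_{i,j}|^2}-\frac1{2\pi}\int\frac{x-x'}{|x-x'|^2}G_i(x')\,dx' .
\]
Insert this in $2\int U=\sum_i\int F_i\,x\cdot\nabla T_i$ and symmetrize the double integral. This gives the Pohozaev identity
\begin{equation}\label{poh}
2\int U=2t\sum_{i,j}\int F_i\,\frac{x\cdot(x-p_{i,j})}{|x-p_{i,j}|^2}-\frac1{4\pi}\Big(\int F\Big)\cdot K\Big(\int F\Big).
\end{equation}
For $t=0$ it shows that $T\equiv0$.

In general $F$ is bounded, so \eqref{poh} gives $\int U\le C+C\|F\|_{L^1}^{1/2}$. We also have
\[
|F|\le C(2-y_1-y_2),\qquad2-y_1-y_2=2U+F_1+F_2 .
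\]
Therefore $\int(2-y_1-y_2)\le C$. The formula for $\nabla T$ then gives $|\nabla w|\le C$, and these two bounds together with Step 1 give $|w|\le C$.

\emph{Step 3.} The fixed points tend to $0$ at infinity uniformly. If not, translates of them converge to a nonzero, bounded, Lipschitz solution $\tilde T\le0$ without vortices, for which $\int(2-\tilde y_1-\tilde y_2)<\infty$. Then $\tilde T$ tends to $0$ at infinity, and it does so exponentially by \eqref{sd} and the maximum principle. Identity \eqref{poh} with $t=0$ gives $\tilde T\equiv0$, a contradiction.

By \eqref{sd} again, $|T|\le|T_1+T_2|\le Ce^{-0.95|x|}$ outside a fixed ball. Then \eqref{res} gives $|w|+|\nabla w|\le C\sk$, uniformly in $t$. This proves the existence of $\Theta$ and $C_0$. The only fixed point of $\cK^0$ is $0$, and the derivative of $\cK^0$ vanishes there. Hence the degree is $1$.

\emph{Step 4.} Let $t=1$. The function $T_s=T_1+T_2\le0$ is not identically zero, because $N_1+N_2\ge1$. Away from the vortex points it solves $\Delta T_s=\mu T_s$, with $\mu$ bounded and $\mu=1+O(e^{-0.95|x|})$. So $T_s<0$. The set of fixed points is compact, and hence $T_s\le-c$ on a fixed large circle. The function $\varphi=r^{-1/2}e^{-r}$ satisfies $\Delta\varphi=(1+\frac1{4r^2})\varphi\ge\mu\varphi$ outside that circle. Comparison with $\varphi$ gives $-T_s\ge c_0\sk$.\hfill$\square$

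\end{document}
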